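\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\title{An elementary proof of sublinear homology growth for $\Out(W_n)$, in all degrees below the top}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W_n$ be the free product of $n$ groups of order two. Gaboriau, Guerch and Horbez proved that, along Farber sequences in $\Out(W_n)$, the Betti numbers over any field and the logarithm of the torsion grow sublinearly in degrees at most $\lfloor n/2\rfloor-1$. We give a short, self-contained proof that does not use Outer space. It works in all degrees at most $n-3$, which is optimal and answers a question of theirs.
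\end{abstract}

\section{Introduction}

Let $W_n=\langle x_1,\dots,x_n\mid x_1^2,\dots,x_n^2\rangle$. A sequence $(\Gamma_m)$ of finite-index subgroups of a group $G$ is a \emph{Farber sequence} if, for every $g\neq1$ in $G$, the proportion of points of $\Gamma_m\backslash G$ fixed by $g$ tends to $0$.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $G=\Out(W_n)$. For every Farber sequence $(\Gamma_m)$ of $G$, every field $\K$ and every $0\le j\le n-3$,
\begin{equation}\label{eq:growth}
\lim_{m\to\infty}\frac{\dim_\K H_j(\Gamma_m;\K)}{[G:\Gamma_m]}=0
\qquad\text{and}\qquad
\lim_{m\to\infty}\frac{\log|H_j(\Gamma_m;\Z)_{\rm tors}|}{[G:\Gamma_m]}=0 .
\end{equation}
\end{theorem}

\paragraph{Previous work.}
Gaboriau, Guerch and Horbez proved \eqref{eq:growth} for $j\le\lfloor n/2\rfloor-1$ \cite[Theorem~1]{GGH}. To our knowledge, this is the best range known and theirs is the only proof. Following Gaboriau and No\^us \cite{GN}, they also showed that the $\ell^2$-Betti number in the top degree $n-2$ is positive. They asked whether all the lower ones vanish \cite[Theorem~3 and Question~4]{GGH}.

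Their proof shows that a complex of partial $W_2$-bases is highly connected. This uses the Outer space of Guirardel and Levitt, the continuity of folding paths in the equivariant Gromov--Hausdorff topology, an analysis of the free factors visible in a tree, and two applications of Quillen's fibre theorems. The cell stabilizers are handled with relative Outer spaces and Levitt's description of stabilizers of trees. The conclusion then comes from residual finiteness and the cheap rebuilding theory of Ab\'ert, Bergeron, Fr\k{a}czyk and Gaboriau \cite{ABFG}.

\paragraph{What is new.}
Theorem~\ref{thm:main} contains the theorem of \cite{GGH}, because $\lfloor n/2\rfloor-1\le n-3$ for $n\geq 3$. It is strictly stronger for $n\ge5$. Its proof uses none of the results just listed, only textbook facts about free products, CW complexes and chain complexes. There are two new steps.
\begin{enumerate}
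\item We use a complex with a simplex as fundamental domain. It is \emph{contractible}, by a direct argument with reflections of the Cayley tree (Section~\ref{sec:complex}).
\item We treat the groups of outer automorphisms of $W_n$ \emph{together with $s$ chosen representatives}, for all $s$ at once. Their cell stabilizers act on products of trees, and the stabilizers there are groups of the same kind with smaller $n$. So we can argue by induction on $n$ (Section~\ref{sec:induction}).
\end{enumerate}
A reader who accepts \cite{ABFG} and residual finiteness, as \cite{GGH} does, can skip Section~\ref{sec:growth}. That section replaces them by a direct matrix estimate.

\paragraph{Sources of ideas.}
Rule (T2) below is modelled on the combination theorem of \cite{ABFG}. The idea of shortening long circles at a polynomial cost in norms also comes from that paper. Working with chain complexes instead of spaces follows Li, L\"oh, Moraschini, Sauer and Uschold \cite{LLMSU}. Section~\ref{sec:complex} combines length reduction, in the tradition of \cite{CV,MM}, with the chamber-by-chamber argument familiar from the Solomon--Tits theorem. The groups in Section~\ref{sec:induction} are analogues of the groups $\Gamma_{n,s}$ used in homological stability \cite{Hat}, where related complexes also appear \cite{HW}.

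\section{Thin groups}

\begin{definition}
The classes of \emph{$d$-thin} groups, for integers $d\ge0$, are the smallest isomorphism-closed classes that satisfy the following two rules.
\begin{itemize}
\item[(T1)] The trivial group is $0$-thin, and $\Z$ is $d$-thin for every $d$.
\item[(T2)] Let $G$ act on a contractible CW complex, with finitely many orbits of cells in each dimension, so that the stabilizer of each cell fixes it pointwise. If, for all $j$, the stabilizer of each $j$-cell is $e$-thin for some $e\ge d-j$, then $G$ is $d$-thin.
\end{itemize}
\end{definition}

Theorem~\ref{thm:main} is the combination of the next two propositions.

\begin{proposition}\label{prop:thin}
For $n\ge3$, the group $\Out(W_n)$ is $(n-2)$-thin.
\end{proposition}

\begin{proposition}\label{prop:growth}
If $G$ is $d$-thin, then \eqref{eq:growth} holds for every Farber sequence of $G$, every field $\K$ and every $j<d$.
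\end{proposition}

We record three immediate consequences of the rules.

\begin{lemma}\label{lem:rules}\leavevmode
\begin{enumerate}
\item[(a)] If $N\trianglelefteq G$ is $d$-thin and $G/N$ is finite or isomorphic to some $\Z^r$, then $G$ is $d$-thin.
\item[(b)] The direct power $W_2^s$ is $s$-thin for every $s\ge0$.
\item[(c)] Let $G$ act factorwise on a finite product of trees, possibly inverting edges, with finitely many orbits of cubes. If, for all $j$, the pointwise stabilizer of each $j$-cube is $e$-thin for some $e\ge d-j$, then $G$ is $d$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply (T2) to the universal cover of a $K(G/N,1)$ with finite skeleta.

(b) The group $W_2$ is infinite dihedral. For $s\ge1$, apply (a) twice, along $\Z\trianglelefteq\Z^s\trianglelefteq W_2^s$.

(c) The elements that preserve the proper $2$-colouring of the vertices of each tree form a normal subgroup $N$ of finite index. The stabilizer of a cube in $N$ is its pointwise stabilizer in $G$. Apply (T2) to $N$, and then (a).
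\end{proof}

\section{A contractible complex}\label{sec:complex}

Fix $n\ge2$. Write $W=W_n$, $[n]=\{1,\dots,n\}$, and $W_I=\langle x_i: i\in I\rangle$ for $I\subseteq[n]$. Recall that every involution of $W$ is conjugate to exactly one $x_i$, that $W_I$ is its own normalizer if $I\ne\emptyset$, and that $W_I$ has trivial centre if $|I|\ge2$.

An automorphism is \emph{pure} if it sends each $x_i$ to a conjugate of $x_i$. The classes of pure automorphisms form a normal subgroup $P_n$ of finite index in $\Out(W)$.

A pure automorphism $\alpha$ of $W_I$ and arbitrary elements $w_b\in W_I$, for $b\notin I$, define an automorphism $\psi$ of $W$ by
\begin{equation}\label{eq:psi}
\psi|_{W_I}=\alpha,\qquad \psi(x_b)=w_bx_bw_b^{-1}\quad(b\notin I).
\end{equation}
Its inverse is given by $\alpha^{-1}$ and the elements $\alpha^{-1}(w_b^{-1})$. These automorphisms form a group, and we let $H_I$ be its image in $P_n$. Then $H_I\le H_J$ for $I\subseteq J$, the group $H_I$ is finite for $|I|\le1$, and $H_{[n]}=P_n$.

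Let $\Delta$ be the simplex with barycentric coordinates $t=(t_1,\dots,t_n)$, and put $I(t)=\{i:t_i=0\}$. Define
\[
X=(P_n\times\Delta)/\!\sim,\qquad\text{where }(\Phi,t)\sim(\Psi,t)\text{ if }\Phi H_{I(t)}=\Psi H_{I(t)} .
\]
This CW complex has one cell of dimension $n-1-|I|$ for each $I\subsetneq[n]$ and each coset $\Phi H_I$. The group $P_n$ acts on the left. The stabilizer of this cell is $\Phi H_I\Phi^{-1}$, and it fixes the cell pointwise. The image $\Phi\Delta$ of $\{\Phi\}\times\Delta$ is an embedded simplex, called a \emph{chamber}.

We order the chambers using the Cayley tree of $W$, in which $g$ and $gx_i$ are joined by an edge of length $1$. The involution $gx_ig^{-1}$ acts on this tree as a reflection: it fixes only the midpoint of that edge, and it exchanges the two \emph{sides} of this point, that is, the two components of its complement.

Let $\Phi\in P_n$ be represented by $\phi$. Put $y_a=\phi(x_a)$, and let $p_a$ be the fixed point of $y_a$. The points $p_1,\dots,p_n$ are distinct. The \emph{height} of $\Phi$ is the positive integer
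\[
h(\Phi)=\sum_{a<b}\dist(p_a,p_b).
\]
Call $i$ a \emph{descent} of $\Phi$ if each side of $p_i$ contains one of the points $p_a$. Changing $\phi$ moves all the $p_a$ by one isometry, so both notions depend only on $\Phi$.

\begin{lemma}\label{lem:height}
Let $\Phi\in P_n$ and $I\subseteq[n]$.
\begin{enumerate}
\item[(a)] If $I$ contains a descent of $\Phi$, then some element of $\Phi H_I$ has smaller height than $\Phi$.
\item[(b)] Otherwise, every other element of $\Phi H_I$ has greater height than $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $i\in I$ be a descent, and choose a side of $p_i$. Let $\psi$ conjugate $x_b$ by $x_i$ whenever $p_b$ lies on that side, and fix the other generators. Its class lies in $H_{\{i\}}\le H_I$. Passing from $\phi$ to $\phi\psi$ reflects the points on the chosen side across $p_i$. Two points that were on opposite sides get strictly closer, because their geodesics to $p_i$ now overlap. All other distances are unchanged.

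(b) Let $Y=\langle y_i:i\in I\rangle$. We claim that, for $a\ne b$ and $w\in Y$,
\begin{equation}\label{eq:dist}
\dist(p_a,wp_b)\ge\dist(p_a,p_b),\quad\text{with equality only if }w\in\langle y_a\rangle\langle y_b\rangle .
\end{equation}
Write $w$ as a reduced word in the $y_i$, $i\in I$. Deleting an initial $y_a$ and a final $y_b$ does not change $\dist(p_a,wp_b)$. So it suffices to prove strict inequality when $w=y_{i_1}\cdots y_{i_r}$, where $r\ge1$ and consecutive terms of the sequence $a=i_0,i_1,\dots,i_r,i_{r+1}=b$ are distinct.

For $1\le l\le r$, the index $i_l$ is not a descent, so $p_{i_{l-1}}$ and $p_{i_{l+1}}$ lie on the same side of $p_{i_l}$. Hence the path from $p_a$ to $p_b$ made of the segments $[p_{i_l},p_{i_{l+1}}]$ backtracks, and is longer than $\dist(p_a,p_b)$. The translated segments
\[
y_{i_1}\cdots y_{i_l}\,[p_{i_l},p_{i_{l+1}}],\qquad 0\le l\le r,
\]
form a path of the same length from $p_a$ to $wp_b$. This path does not backtrack, since $p_{i_{l-1}}$ and $y_{i_l}p_{i_{l+1}}$ lie on opposite sides of $p_{i_l}$. It is therefore a geodesic, which proves \eqref{eq:dist}.

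Any $\Psi\in\Phi H_I$ has a representative $x_a\mapsto v_ay_av_a^{-1}$ with all $v_a\in Y$. By \eqref{eq:dist},
\[
h(\Psi)=\sum_{a<b}\dist(p_a,v_a^{-1}v_bp_b)\ge h(\Phi),
\]
and equality forces the cosets $v_a\langle y_a\rangle$ to meet pairwise. These cosets are edges of the Cayley tree of $W$ for the basis $y_1,\dots,y_n$. Edges of a tree that meet pairwise have a common vertex $v$. Then $v_ay_av_a^{-1}=vy_av^{-1}$ for all $a$, so $\Psi=\Phi$.
\end{proof}

The identity has no descent. By Lemma~\ref{lem:height}(b) with $I=[n]$, it is the unique element of least height, and every other element has a descent. In particular $P_2$ is trivial, since a descent requires three points. Also, every $\Phi$ has an index that is not a descent: take $a$ such that $p_a$ is a leaf of the finite subtree spanned by $p_1,\dots,p_n$.

\begin{lemma}\label{lem:contractible}
The complex $X$ is contractible.
\end{lemma}

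\begin{proof}
Let $X_\ell$ be the union of the chambers of height at most $\ell$. Then $X_{h(1)}$ is a simplex. Suppose that $h(\Phi)=\ell>h(1)$, and let $U_\Phi$ be the union of the facets $\{t_i=0\}$ of $\Phi\Delta$ for which $i$ is a descent of $\Phi$. This union includes some but not all of the facets, so $\Phi\Delta$ strongly deformation retracts onto it.

By Lemma~\ref{lem:height}(a), $U_\Phi\subseteq X_{\ell-1}$. By Lemma~\ref{lem:height}(b), a point of $\Phi\Delta\setminus U_\Phi$ lies in no other chamber of $X_\ell$. The retractions therefore combine to a deformation retraction of $X_\ell$ onto $X_{\ell-1}$. So $X$ is an increasing union of contractible subcomplexes.
\end{proof}

\section{The induction}\label{sec:induction}

For $Q\le P_n$ and $s\ge0$, define the group
\[
Q^{[s]}=\{(\Phi;\phi_1,\dots,\phi_s)\in Q\times\Aut(W)^s:\text{ each $\phi_r$ represents $\Phi$}\}.
\]
Thus $Q^{[0]}=Q$, and $Q^{[1]}$ is the preimage of $Q$ in $\Aut(W)$. The kernel of the surjection $Q^{[s]}\to Q$ is $\Inn(W)^s$, which we identify with $W^s$. An action of $Q^{[1]}$ on a tree $T$ gives an action of $Q^{[s]}$ on $T^s$, in which $\phi_r$ acts on the $r$th factor.

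\begin{lemma}\label{lem:tree}
Let $I\subset[n]$ have $k$ elements, where $2\le k<n$. Then $H_I^{[1]}$ acts on a tree $T$ with the following properties, for every $s\ge0$. The group $W^s$ has finitely many orbits of cubes in $T^s$, and the pointwise stabilizer of a $j$-cube is isomorphic to
\[
W_k^{s-j}\ \text{ in }W^s,\qquad\text{and to}\qquad P_k^{[n-k+s-j]}\ \text{ in }H_I^{[s]} .
\]
\end{lemma}

\begin{proof}
\emph{The group $H_I$.} Identify $W_I$ with $W_k$, and write $\ad_w$ for conjugation by $w$. Let $\Phi\in H_I$ be represented by $\psi$ as in \eqref{eq:psi}. Since $W_I$ is its own normalizer, the representatives of $\Phi$ that preserve $W_I$ are the $\ad_w\circ\psi$ with $w\in W_I$. Since $W_I$ has trivial centre, restriction maps them bijectively onto the representatives of the class $\bar\Phi=[\alpha]\in P_k$.

For each $b\notin I$, exactly one of these representatives fixes $x_b$, namely $\Phi_b=\ad_{w_b^{-1}}\circ\psi$. So we have a homomorphism
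\[
H_I\to P_k^{[n-k]},\qquad \Phi\mapsto\bigl(\bar\Phi;(\Phi_b|_{W_I})_{b\notin I}\bigr)=\bigl([\alpha];(\ad_{w_b^{-1}}\circ\alpha)_{b\notin I}\bigr).
\]
It is surjective because $\alpha$ and the $w_b$ are arbitrary. If $\Phi$ is in its kernel, we may choose $\psi$ with $\alpha=\mathrm{id}$, and then every $w_b$ is trivial. So it is an isomorphism.

\emph{The tree.} Write $W$ as a star of groups with centre $W_I$, leaves $\langle x_b\rangle$ for $b\notin I$, and trivial edge groups. The vertex groups are their own normalizers, so the vertices of the Bass--Serre tree can be identified with their conjugates. The edges are then the pairs
\[
\{gW_Ig^{-1},\ g\langle x_b\rangle g^{-1}\},\qquad g\in W,\ b\notin I .
\]
Inner automorphisms permute these pairs. So does each $\psi$ in \eqref{eq:psi}, which replaces $g$ by $\psi(g)w_b$. Hence $H_I^{[1]}$ acts on the tree.

The vertices $g\langle x_b\rangle g^{-1}$ have valence two. Regard them as midpoints of edges, and call the resulting tree $T$. Let $v$ be the vertex $W_I$, and let $e_b$ be the edge at $v$ with midpoint $\langle x_b\rangle$. An element of $H_I^{[1]}$ fixes $v$ exactly when it preserves $W_I$. It fixes $e_b$ pointwise exactly when it also fixes $x_b$.

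\emph{The stabilizers.} Every $j$-cube of $T^s$ is a $W^s$-translate of a cube $c_1\times\dots\times c_s$ in which $j$ factors are among the edges $e_b$ and the others equal $v$. An element $(\Phi;\phi_1,\dots,\phi_s)$ fixes this cube pointwise exactly when $\phi_r=\Phi_b$ whenever $c_r=e_b$, and $\phi_r$ preserves $W_I$ whenever $c_r=v$.

By the first paragraph, such an element amounts to an element $\Phi\in H_I\cong P_k^{[n-k]}$ together with $s-j$ further, arbitrary representatives $\phi_r|_{W_I}$ of $\bar\Phi$. This identifies the stabilizer with $P_k^{[n-k+s-j]}$. Its elements with $\Phi=1$ form a copy of $W_k^{s-j}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
We show by induction on $n\ge2$ that
\[
P_n^{[s]}\text{ is $(n+s-2)$-thin for every }s\ge0 .
\]
The proposition follows from the case $s=0$ and Lemma~\ref{lem:rules}(a). For $n=2$ we have $P_2^{[s]}=W_2^s$, which is $s$-thin by Lemma~\ref{lem:rules}(b).

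Let $n\ge3$. First, $W_n^s$ is $s$-thin. Indeed, by Lemma~\ref{lem:tree} with $k=2$, it acts on a product of trees in which the $j$-cubes have pointwise stabilizers $W_2^{s-j}$, so parts (b) and (c) of Lemma~\ref{lem:rules} apply.

Now let $P_n^{[s]}$ act on the contractible complex $X$ through $P_n$. There is one orbit of cells for each $I\subsetneq[n]$. Its cells have dimension $n-1-k$, where $k=|I|$, and their stabilizers are conjugate to $H_I^{[s]}$.
\begin{itemize}
\item If $k\le1$, the dimension is at least $n-2$. The group $H_I^{[s]}$ has $W_n^s$ as a normal subgroup of finite index, so it is $s$-thin.
\item If $k\ge2$, then $H_I^{[s]}$ acts on $T^s$, and the $j$-cubes have pointwise stabilizers $P_k^{[n-k+s-j]}$. As $k<n$, these are $(n+s-2-j)$-thin by induction. So $H_I^{[s]}$ is $(n+s-2)$-thin, by Lemma~\ref{lem:rules}(c).
\end{itemize}
In both cases the condition in (T2) holds with $d=n+s-2$.
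\end{proof}

\section{Homology growth of thin groups}\label{sec:growth}

All chain complexes vanish in negative degrees, and $\Sigma^j$ shifts degrees up by $j$. A \emph{circle} is a complex of left $\Z G$-modules
\[
\Z G\to\Z G,\qquad z\mapsto z(1-g),
\]
placed in two consecutive degrees, where $g\in G$ has infinite order. A \emph{$d$-model} is a complex of finitely generated free $\Z G$-modules with a finite filtration by subcomplexes, in which each successive quotient is either a circle or a free complex that vanishes in degrees below $d$.

\begin{lemma}\label{lem:model}
If $G$ is $d$-thin, then the trivial module $\Z$ has a free resolution that is a $d$-model.
\end{lemma}

\begin{proof}
This is clear for the groups in (T1), so we check that it is preserved by (T2). Let $C$ be the cellular chain complex of the contractible complex. Each $C_j$ is a finite sum of modules $\Z[G/G_\sigma]$, where $G_\sigma$ is the stabilizer of a $j$-cell. Inducing the given resolutions from the groups $G_\sigma$ to $G$, we get a free resolution $R^j$ of $C_j$ such that $\Sigma^jR^j$ is a $d$-model.

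We splice these in the standard way (see, for example, \cite[Section~2.2]{LLMSU}). Start with $F^0=R^0$. Given a quasi-isomorphism $F^{j-1}\to C_{\le j-1}$, lift $\partial\colon\Sigma^{j-1}C_j\to C_{\le j-1}$, up to homotopy, to a chain map $\Sigma^{j-1}R^j\to F^{j-1}$. Let $F^j$ be the mapping cone of the lift. Then $F^j/F^{j-1}=\Sigma^jR^j$, and the quasi-isomorphism extends to a quasi-isomorphism $F^j\to C_{\le j}$.

The union $F$ of the $F^j$ is a free resolution of $\Z$, finitely generated in each degree. It is a $d$-model, because $F^d$ is one and $F/F^d$ is free and vanishes in degrees at most $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Let $F$ be the resolution from Lemma~\ref{lem:model}, and let $L$ be the length of its filtration. Choose a basis of $F$ by lifting bases of the successive quotients, using the standard bases for circles. The differential is then block triangular.

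Put $\Omega=\Gamma_m\backslash G$ and $N=|\Omega|$. The complex $D=\Z[\Omega]\otimes_{\Z G}F$ computes the homology of $\Gamma_m$. It has a $\Z$-basis consisting of one copy of $\Omega$ for each basis element of $F$. We use the $\ell^1$ operator norm, which is the largest $\ell^1$-norm of a column. There is a constant $c\ge1$, independent of $m$, such that $\partial\colon D_j\to D_{j-1}$ has norm at most $c$ for all $j\le d$.

\emph{Cutting the circles.} Fix an integer $q\ge2$. Each circle contributes a diagonal block $\omega\mapsto\omega-\omega g$ on $\Z[\Omega]$. List each $\langle g\rangle$-orbit in $\Omega$ as $\omega,\omega g,\dots,\omega g^{\ell-1}$, and \emph{mark} the points whose exponent is a multiple of $q$. An orbit of length $\ell\ge q$ gets at most $2\ell/q$ marks. By the Farber condition for $g,\dots,g^{q-1}$, the shorter orbits contain $o(N)$ points in total. So for large $m$, each circle has at most $3N/q$ marked points.

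The submatrix of this block on the unmarked rows and columns is $1-\nu$, where $\nu$ sends $\omega$ to $\omega g$ if that point is unmarked, and to $0$ otherwise. Since $\nu^q=0$, the matrix $1-\nu$ has the integral inverse $1+\nu+\dots+\nu^{q-1}$, of norm at most $q$.

\emph{Cancelling the unmarked points.} Write $D_j=A_j\oplus B_j\oplus M_j$. Here $A_j$ and $B_j$ are spanned by the unmarked basis elements in the upper and the lower terms of circles, respectively, and $M_j$ is spanned by the remaining basis elements. Only circles contribute in degrees below $d$, so for large $m$
\begin{equation}\label{eq:rank}
\rank M_j\le 3LN/q\qquad(j<d).
\end{equation}
The component $u_j\colon A_j\to B_{j-1}$ of $\partial$ is block triangular, with at most $L$ diagonal blocks, each of the form $1-\nu$. Write $u_j=\delta+\eta$, where $\delta$ is the block diagonal part. Then $u_j$ is invertible over $\Z$, with
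\[
u_j^{-1}=\sum_{i=0}^{L-1}(-\delta^{-1}\eta)^i\delta^{-1},\qquad\text{so}\qquad\|u_j^{-1}\|\le L(cq)^L\quad(j\le d).
\]
It follows that $\partial$ is injective on each $A_j$, and that $D_j=A_j\oplus\partial A_{j+1}\oplus M_j$. The subcomplex $A\oplus\partial A$ is contractible. So the quotient complex, which we identify with $M$, has the same homology as $D$ with any coefficients. If $\pi_B$ and $\pi_M$ are the coordinate projections of $A\oplus B\oplus M$, the differential of $M$ is
\[
\bar\partial_j=\pi_M\partial-\pi_M\partial\,u_j^{-1}\pi_B\partial .
\]
For $j\le d$, its norm is at most $\Lambda(q)=c+c^2L(cq)^L$.

\emph{The estimates.} Let $j<d$. Clearly $\dim_\K H_j(\Gamma_m;\K)\le\rank M_j$. For the torsion we use a simple form of Gabber's estimate (cf.\ \cite{Sou}). The group $H_j(\Gamma_m;\Z)$ embeds in the cokernel of $\bar\partial_{j+1}$. Let $r\le\rank M_j$ be the rank of this matrix. By the Smith normal form, the order of the torsion subgroup of the cokernel is the greatest common divisor of the $r\times r$ minors. The absolute value of a minor is at most the product of the $\ell^1$-norms of its columns, hence at most $\Lambda(q)^r$. With \eqref{eq:rank}, this gives, for all large $m$,
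\[
\frac{\dim_\K H_j(\Gamma_m;\K)}{N}\le\frac{3L}{q},
\qquad
\frac{\log|H_j(\Gamma_m;\Z)_{\rm tors}|}{N}\le\frac{3L\log\Lambda(q)}{q}.
\]
Since $\Lambda$ is a polynomial, both bounds tend to $0$ as $q\to\infty$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Two consequences}

Only here do we use known results about $\Out(W_n)$. It is residually finite \cite[Theorem~1.5]{MO}, of type $F_\infty$ \cite[Section~4]{GGH}, and of virtual cohomological dimension $n-2$ \cite[Corollary~10.2]{KV}.

\paragraph{The $\ell^2$-Betti numbers.}
Take $\K=\mathbb Q$ and a decreasing sequence of finite-index normal subgroups with trivial intersection. By L\"uck's approximation theorem \cite{Luc}, the first limit in \eqref{eq:growth} is the $j$th $\ell^2$-Betti number. These numbers also vanish above the virtual cohomological dimension. Hence
\[
\beta^{(2)}_j(\Out(W_n))=0\qquad\text{for all }j\ne n-2 .
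\]
This answers the first part of \cite[Question~4]{GGH}. The remaining number $\beta^{(2)}_{n-2}$ is therefore $(-1)^n$ times the Euler characteristic, which was computed by Jensen, McCammond and Meier \cite{JMM}. Since $\beta^{(2)}_{n-2}>0$ \cite[Theorem~3]{GGH}, Theorem~\ref{thm:main} fails for $j=n-2$.

\paragraph{Cheap rebuilding.}
A residually finite $d$-thin group has the cheap $\alpha$-rebuilding property of \cite{ABFG} for every $\alpha<d$. For (T1) this is \cite[Corollary~10.13]{ABFG}, and for (T2) it is \cite[Theorem~10.9]{ABFG}. So Proposition~\ref{prop:thin} also shows that $\Out(W_n)$ has the cheap $(n-3)$-rebuilding property. For groups of type $F_\infty$, cheap $\alpha$-rebuilding implies \eqref{eq:growth} for $j\le\alpha$ \cite[Theorem~10.20]{ABFG}. This is the alternative to Section~\ref{sec:growth} mentioned in the introduction.

\end{document}
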